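\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{question}{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sV}{\mathcal V}
\newcommand{\rH}{\mathrm H}
\newcommand{\rh}{\mathrm h}
\newcommand{\rt}{\mathsf T}
\DeclareMathOperator{\ch}{ch}
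\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\uc}{uc}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\sloppy

\title{Ulrich bundles of rank six on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a cubic fourfold, with arbitrary singularities and in
arbitrary characteristic, carries an Ulrich bundle of rank $6$ if and
only if it is reduced. The bundle is obtained by writing the equation,
after adding one variable, as a Pfaffian minus a determinant. We also
show that a general complex cubic $n$-fold carries an Ulrich bundle of
rank $6$ if and only if $n\le 5$. In particular, general cubic sixfolds
and sevenfolds have Ulrich complexity $9$.
\end{abstract}

\maketitle

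\section*{Introduction}

Let $X$ be an $n$-dimensional closed subscheme of a projective space
over an algebraically closed field $\kk$. A coherent sheaf $\sE\ne 0$ on
$X$ is called Ulrich when the twists $\sE(-1),\ldots,\sE(-n)$ have no
cohomology. We speak of an \emph{Ulrich bundle} when $\sE$ is also
locally free over $\sO_X$. If $X$ is smooth this is automatic, but for
singular $X$ it is a strong extra requirement.

These sheaves were brought into algebraic geometry by Eisenbud and
Schreyer \cite{ES03}. They exist on all hypersurfaces and complete
intersections \cite{HUB91}, so in this setting the problem is to find
their ranks, and above all the least rank $\uc(X)$, known as the Ulrich
complexity \cite{BES17}.

We are concerned with cubic hypersurfaces. Smooth cubic curves and
surfaces are determinantal and smooth cubic threefolds are Pfaffian.
Comaschi \cite{Com20} proved that all complex cubic threefolds are
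Pfaffian, whatever their singularities. On a very general complex cubic
fourfold, the rank of an Ulrich bundle is a multiple of $3$ and is at
least $6$, by Kim and Schreyer \cite{KS20}. Faenzi and Kim
\cite[Theorem 1]{FK22} showed that rank $6$ is attained on every smooth
cubic fourfold, in characteristic different from $2$. Their proof
deforms a sheaf built from twisted cubics inside the Kuznetsov category,
and it uses both hypotheses.

Our main result removes these hypotheses and determines exactly which
cubic fourfolds have such a bundle. By a cubic $n$-fold we mean the
subscheme of $\PP^{n+1}$ defined by any non-zero cubic form.

\begin{mainthm}\label{main1}
Let $X=V(f)\subset\PP^5$ be a cubic fourfold over an algebraically
closed field of any characteristic. Then $X$ carries an Ulrich bundle of
rank $6$ if and only if $X$ is reduced.

Whether $X$ is reduced or not, $f$ has a matrix factorization $(A,B)$
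where $A$ is an $18\times 18$ matrix of linear forms with
$\det(A)=f^6$.
\end{mainthm}

Thus cones, non-normal cubics and reducible reduced cubics all have
locally free Ulrich sheaves of rank $6$. When $X$ is smooth our bundles
have the same Chern character as those of \cite{FK22}, see Remark
\ref{chern}. We do not use the results of that paper, and we do not
discuss stability. Together with a construction in rank $9$, the theorem
gives the following.

\begin{cor*}
Assume $\operatorname{char}(\kk)\ne 2$. A reduced cubic fourfold has
Ulrich bundles of rank $3k$ for all $k\ge 2$. On a non-reduced cubic
fourfold, the least rank of an Ulrich bundle is $9$.
\end{cor*}

Here is the idea behind Theorem \ref{main1}. We add a variable $t$ and
look for an identity:
\[
 f(x)=\Pf N(t,x)-\det L(t,x),
\]
where $N$ is an alternating $6\times 6$ matrix and $L$ is a $3\times 3$
matrix of linear forms. If $t^3$ occurs in $\det L$, then the complete
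intersection $\Pf N=\det L=0$ is a triple cover of $X$. The tensor
product of the cokernels of $N$ and $L$ lives on this cover, and its
direct image is Ulrich of rank $3\cdot 2\cdot 1=6$. Tensor products on
complete intersections and finite projections are familiar sources of
Ulrich sheaves, cf.\ \cite{HUB91,ES03}; the point is that the identity
can be solved. We write down one solution for $f=xy(x+y)$ and check by
hand that it deforms in all directions. Every reduced cubic degenerates
to this one, so existence follows.

A non-reduced cubic has equation $x^3$ or $x^2y$. The first case is
ruled out by Euler characteristics. For the second one we compute the
cohomology of the bundle on one of the two hyperplanes, and then use
Koszul duality to reduce the question to a small problem about matrices
of exterior forms.

\medskip

Theorem \ref{main1} fails in dimension $5$ and higher, even for integral
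cubics, see Remark \ref{fivefolds}. One may still ask how far rank $6$
persists for smooth cubics. A general complex cubic of dimension at most
$7$ has an Ulrich bundle of rank $9$, coming from the Cartan cubic
\cite{IM14,Man19,KS20}. Rank $6$ is excluded on general cubics of
dimension at least $8$ in \cite{KS20}, and on all smooth cubics of
dimension at least $9$ by the bounds of Lopez, Raychaudhury and
Takahashi \cite{LRT26}. These arguments use the Chern classes of the
bundle on $X$, which do not exclude rank $6$ in dimensions $6$ and $7$.
We find an obstruction on the variety of lines of $X$.

\begin{mainthm}\label{main2}
Let $X$ be a smooth complex cubic $n$-fold.
\begin{enumerate}[label=\roman*)]
\item If $n=5$ and $X$ is general, then $X$ has an Ulrich bundle of rank
$6$.
\item If $n=6$ and $\sE$ is an Ulrich bundle of rank $6$ on $X$, then
$c_3(\sE(-1))$ is a primitive class of self-intersection $-56$. Such
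bundles exist on some smooth cubic sixfolds, but not on a general one.
\item If $n\ge 7$, then $X$ has no Ulrich bundle of rank $6$.
\end{enumerate}
For $n=5,6,7$ the Ulrich complexity of a general cubic $n$-fold is
$6,9,9$ respectively.
\end{mainthm}

Over $\CC$, linear matrix factorizations of size $18$ therefore exist
for all cubic forms in six variables, and fail to exist for general
forms in eight variables. In seven variables we obtain them only for
general forms.

\begin{question}
Does every cubic form in seven variables have a matrix factorization
$(A,B)$ with $A$ linear of size $18$, if $\coker(A)$ is not required to
be locally free?
\end{question}

The paper is organized as follows. Section \ref{section:background}
fixes notation and states the tools we use. In Section
\ref{section:existence} we construct the bundles of Theorem \ref{main1}
and of its corollary. Section \ref{section:nonreduced} deals with
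non-reduced fourfolds and completes the proof of both statements.
Theorem \ref{main2} is proved in Section \ref{section:higher}.

\section{Background}\label{section:background}

Let $S$ be the homogeneous coordinate ring of $\PP^{n+1}$, let
$0\ne f\in S_3$ and put $X=V(f)$. We write $m\sF$ for the direct sum of
$m$ copies of a sheaf $\sF$, and
$\rH^i_*(\sF)=\bigoplus_j\rH^i(\sF(j))$.

\subsection{Matrix factorizations and Ulrich bundles}
\label{subsection:mf}

A \emph{linear matrix factorization} of $f$ of size $m$ is a pair
$(A,B)$ of $m\times m$ matrices, of linear and quadratic forms
respectively, with $AB=BA=f\cdot\mathrm{id}$. The Ulrich sheaves on $X$
are exactly the cokernels of the maps $A:m\sO(-1)\to m\sO$ arising in
this way, see \cite[Proposition 2.1]{ES03} and \cite{Eis80}. If
$\sE=\coker(A)$ is locally free of rank $r$ on $X$, then $m=3r$.

By \cite[Proposition 5.1]{Eis80}, the following two-periodic complex is
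exact:
\begin{equation}\label{periodic}
 \cdots\xrightarrow{A} m\sO_X(-3)\xrightarrow{B} m\sO_X(-1)
 \xrightarrow{A} m\sO_X\xrightarrow{B} m\sO_X(2)\xrightarrow{A}\cdots
\end{equation}
If $\sE$ is an Ulrich bundle, then \eqref{periodic} is locally split, so
it remains exact on every subscheme of $X$. Also, $\sE^\vee(2)$ is the
cokernel of the transpose $A^\rt$ and is again an Ulrich bundle.
Finally, the restriction of $\sE$ to the section of $X$ by a linear
space not contained in $X$ is an Ulrich bundle.

\subsection{Pfaffians}

For a column vector $u$ of length $3$, set:
\[
 [u]=\begin{pmatrix}0&u_3&-u_2\\-u_3&0&u_1\\u_2&-u_1&0\end{pmatrix}.
\]
Given two such vectors $u,v$ and a $3\times 3$ matrix $G$, we have:
\begin{equation}\label{pfaffian}
 \Pf N(G,u,v)=\det G+u^\rt Gv,\qquad\text{where}\qquad
 N(G,u,v)=\begin{pmatrix}-[u]&-G\\G^\rt&[v]\end{pmatrix}.
\end{equation}
Up to sign, the fifteen $4\times 4$ Pfaffians of this matrix are the
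partial derivatives of \eqref{pfaffian}. These are the entries of $Gv$,
of $u^\rt G$ and of $\cof(G)+uv^\rt$, where $\cof(G)$ is the matrix of
cofactors.

\subsection{The perturbation lemma}\label{subsection:hpl}

A \emph{contraction} of a complex $(V,d)$ of vector spaces onto its
homology $M$ consists of chain maps $i:M\to V$, $p:V\to M$ and a
homotopy $h$ such that $pi=1$, $ip-1=dh+hd$, and $h^2$, $hi$, $ph$
vanish. Contractions always exist. Suppose that $d+\delta$ is another
differential on $V$ and that $\delta h$ is locally nilpotent. The
homological perturbation lemma says that
\[
 \Phi=\sum_{j\ge 0}p(\delta h)^j\delta i
\]
is a differential on $M$ and that $(M,\Phi)$ is homotopy equivalent to
$(V,d+\delta)$. The maps and homotopies in this equivalence are locally
finite sums of compositions of $i,p,h,\delta$. See for instance
\cite{Cra04}.

\section{Pfaffians minus determinants}\label{section:existence}

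Let $t$ be a new variable. By a \emph{pair} $(N,L)$ we mean an
alternating $6\times 6$ matrix $N$ and a $3\times 3$ matrix $L$, both of
linear forms in $S[t]$. We write $N=N_0+tN_1$ and $L=L_0+tL_1$, where
$N_0,L_0$ do not involve $t$. Let $I(N,L)\subset S[t]$ be the ideal
generated by the $4\times 4$ Pfaffians of $N$ and the $2\times 2$ minors
of $L$.

\subsection{The matrix factorization of a pair}

\begin{prop}\label{construction}
Let $(N,L)$ be a pair such that $L_1$ is invertible and
$f=\Pf N-\det L$ is a non-zero element of $S$. Then:
\[
 A=N_0\otimes L_1-N_1\otimes L_0
\]
is part of a linear matrix factorization of $f$ of size $18$, and
$\det(A)$ is a non-zero scalar multiple of $f^6$. If moreover $X=V(f)$
is reduced and $I(N,L)$ has no zeros in $\PP^{n+2}$, then $\coker(A)$ is
an Ulrich bundle of rank $6$ on $X$.
\end{prop}

\begin{proof}
Consider $p(t)=\Pf N$ and $d(t)=\det L$ as polynomials in $t$ over $S$.
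They have the same leading coefficient $c=\Pf N_1=\det L_1\ne 0$. Put
$\nu=-N_1^{-1}N_0$ and $\lambda=-L_1^{-1}L_0$. We have
$A=(N_1\otimes L_1)A'$, where:
\[
 A'=1\otimes\lambda-\nu\otimes 1,
\]
so it is enough to treat $A'$.

The Pfaffian adjugate of $N=N_1(t-\nu)$ shows that $t-\nu$ divides
$p(t)\cdot\mathrm{id}$. Hence $p(\nu)=0$, as in the proof of the
Cayley--Hamilton theorem. Likewise $d(\lambda)=0$, which gives
$p(\lambda)=f\cdot\mathrm{id}$. Therefore:
\[
 p(1\otimes\lambda)-p(\nu\otimes 1)=f\cdot\mathrm{id}.
\]
Since $1\otimes\lambda$ and $\nu\otimes 1$ commute, the left-hand side
equals $A'B'=B'A'$ for a matrix $B'$ of quadratic forms. The
characteristic polynomial of $\nu$ is $(p/c)^2$, so
$\det(A')=\det(p(\lambda)/c)^2=(f/c)^6$.

For the last statement, as $X$ is reduced, it suffices to show that
$A'(x)$ has corank $6$ for every vector $x\ne 0$ with $f(x)=0$. Consider
the $\kk[t]$-modules $U=\coker N(t,x)$ and $W=\coker L(t,x)$. They are
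$\kk^6$ and $\kk^3$, with $t$ acting by $\nu(x)$ and $\lambda(x)$, so:
\[
 \coker A'(x)\simeq U\otimes_{\kk[t]}W.
\]
Both modules are killed by $p(t,x)=d(t,x)$. Let $\alpha$ be a root of
this polynomial, of multiplicity $m$, and put $R=\kk[t]/(t-\alpha)^m$.
The localizations $U_\alpha$ and $W_\alpha$ are $R$-modules of lengths
$2m$ and $m$. Since $(\alpha,x)$ is not a zero of $I(N,L)$, either
$N(\alpha,x)$ has rank $4$ or $L(\alpha,x)$ has rank $2$. In the first
case $U_\alpha$ has two generators, so $U_\alpha\simeq R^2$. In the
second case $W_\alpha$ is cyclic, so $W_\alpha\simeq R$. Either way
$U_\alpha\otimes W_\alpha$ has length $2m$. Summing over the roots we
get corank $6$.
\end{proof}

\begin{defn}
A pair $(N,L)$ is \emph{regular} if $L_1$ is invertible and $I(N,L)$
contains all the cubic forms of $S[t]$.
\end{defn}

\begin{lem}\label{open}
The forms in $S_3$ which are equal to $\Pf N-\det L$ for some regular
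pair make up an open subset of $S_3$, invariant under linear changes of
coordinates.
\end{lem}

\begin{proof}
Consider the morphism $\Psi:(N,L)\mapsto\Pf N-\det L$ from the affine
space of pairs to $S[t]_3$. The image of its differential at $(N,L)$ is
$I(N,L)_3$. So regular pairs form an open set on which $\Psi$ is smooth,
and the image of this set is open in $S[t]_3$. Now intersect with $S_3$.
Invariance is clear.
\end{proof}

\subsection{Three hyperplanes in a pencil}

Take $n=4$ and $S=\kk[x,y,z_1,z_2,w_1,w_2]$.

\begin{lem}\label{example}
In any characteristic, there is a regular pair with
$\Pf N-\det L=xy(x+y)$.
\end{lem}

\begin{proof}
Put $s=t+y+z_1+z_2$. Let $N=N(G,u,v)$, where
$u=(y-2t,-t,-t)^\rt$, $v=(x,0,0)^\rt$, and take:
\[
 G=\begin{pmatrix}y&z_2&z_1+t\\z_2+t&0&-x-t\\z_1&x+t&0\end{pmatrix},
 \qquad
 L=\begin{pmatrix}s&w_1&w_2\\w_1&0&-t\\w_2&t&0\end{pmatrix}.
\]
We compute:
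\begin{align*}
 \det G&=y(x+t)^2+t(x+t)(z_1+z_2+t),\\
 u^\rt Gv&=xy^2-2txy-tx(z_1+z_2+t).
\end{align*}
By \eqref{pfaffian} we get $\Pf N=xy(x+y)+st^2$, while $\det L=st^2$.
In particular $\det L_1=1$.

Let us check that $I=I(N,L)$ contains all cubics. Modulo $t$, the
entries of $Gv$ and $u^\rt G$ are:
\[
 xy,\quad xz_2,\quad xz_1,\qquad y^2,\quad yz_2,\quad yz_1,
\]
and the entries of $\cof(G)+uv^\rt$ in positions $(1,1)$, $(2,2)$,
$(3,3)$, $(2,3)$ are:
\[
 x^2+xy,\quad -z_1^2,\quad -z_2^2,\quad z_1z_2-xy.
\]
So for each quadratic form $q$ in $x,y,z_1,z_2$ there is a linear form
$l$ with $q+tl\in I$. Among the minors of $L$ we find, up to sign:
\[
 t^2,\quad tw_1,\quad tw_2,\quad w_1^2,\quad w_2^2,\quad w_1w_2-st.
\]
Multiplying $q+tl$ by $t$ shows that $tq\in I$. Together with the first
three minors, this proves that $I$ contains every cubic divisible by
$t$. Any other cubic monomial has degree at least $2$ either in
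$x,y,z_1,z_2$ or in $w_1,w_2$. By the lists above it lies in $I+(t)$,
hence in $I$.
\end{proof}

\subsection{Deforming to all reduced fourfolds}

\begin{thm}\label{existence}
The equation $f$ of a reduced cubic fourfold $X$ equals $\Pf N-\det L$
for a regular pair. In particular $X$ carries an Ulrich bundle of rank
$6$.
\end{thm}

\begin{proof}
The singular locus of $X$ has codimension at least $2$ in $\PP^5$, and
the lines tangent to $X$ at a smooth point depend on at most $7$
parameters. So a general line meets $X$ in three distinct points, and we
may choose coordinates with $f(x,y,0,0,0,0)=xy(x+y)$. Set:
\[
 f_\varepsilon=f(x,y,\varepsilon z_1,\varepsilon z_2,
 \varepsilon w_1,\varepsilon w_2).
\]
By Lemma \ref{example}, $f_0$ lies in the open set of Lemma \ref{open}.
Then so does $f_\varepsilon$ for some $\varepsilon\ne 0$, and hence so
does $f$. The ideal of a regular pair has no zeros in $\PP^6$, so
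Proposition \ref{construction} applies.
\end{proof}

This also gives the second assertion of Theorem \ref{main1} for reduced
$X$, after rescaling $A$. If $X$ is not reduced, then $f$ is a product
$l_1l_2l_3$ of linear forms, and we may take for $A$ the diagonal matrix
in which each $l_i$ occurs six times.

\begin{rem}\label{chern}
If $X$ is smooth, the bundle $\sE$ given by a regular pair has
$\ch(\sE(-1))=6-2H^2+\frac12H^4$ in $\ell$-adic cohomology, where $H$ is
the hyperplane class. Indeed, the regular pairs for which
$\Pf N-\det L$ lies in $S$ and defines a smooth fourfold form a scheme
which is smooth over the space of cubic forms over $\ZZ[1/\ell]$. Each
connected component of this scheme contains a complex point where $X$ is
very general. There the formula holds by \cite[\S 2]{KS20}, and Chern
classes are locally constant in smooth projective families.
\end{rem}

\subsection{Bundles of rank nine}

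The Ulrich sheaf on the Cartan cubic was used for general cubics in
\cite{IM14,Man19,KS20}. The same kind of argument as above shows that it
works for all cubic fourfolds.

\begin{prop}\label{nine}
If $\operatorname{char}(\kk)\ne 2$, every cubic fourfold carries an
Ulrich bundle of rank $9$.
\end{prop}

\begin{proof}
The Cartan cubic is the irreducible form
$\kappa(v)=\det P+\det Q+\det R-\tr(PQR)$ on triples $v=(P,Q,R)$ of
$3\times 3$ matrices. Its gradient $v^\#$ with respect to a suitable
non-degenerate symmetric form $\langle\,,\rangle$ satisfies
$(v^\#)^\#=\kappa(v)v$, see \cite{McC69}. The derivative $A(v)$ of
$v\mapsto v^\#$ is self-adjoint and linear in $v$, with $A(v)v=2v^\#$.
Differentiating the identity gives:
\[
 A(v^\#)A(v)w-\tfrac12\langle v,A(v)w\rangle v=\kappa(v)w.
\]
So $A$ is part of a linear matrix factorization of $\kappa$ of size
$27$. Its cokernel is locally free of rank $9$ on the smooth locus of
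$V(\kappa)$.

Now consider the map $(P,Q)\mapsto\det P+\det Q\in S_3$, where $P,Q$ are
$3\times 3$ matrices of linear forms in $x_0,\ldots,x_5$. It is smooth
on the open set where the $2\times 2$ minors of $P$ and $Q$ generate all
cubics. This set contains $P=[(x_0,x_1,x_2)^\rt]$,
$Q=[(x_3,x_4,x_5)^\rt]$, whose minors generate
$(x_0,x_1,x_2)^2+(x_3,x_4,x_5)^2$. So its image is an open cone
containing $0$, that is, all of $S_3$. Thus any $f$ is the pull-back of
$\kappa$ by a linear map $(P,Q,0)$ such that the minors have no common
zero in $\PP^5$. This map sends $V(f)$ to the smooth locus of
$V(\kappa)$, and we pull back $A$.
\end{proof}

\section{Non-reduced fourfolds}\label{section:nonreduced}

In this section $\sE=\coker(A)$ is an Ulrich bundle of rank $r$ on a
cubic fourfold $X$, and $\sF=\sE(-1)$.

\subsection{Restriction to a hyperplane}

Suppose that $X$ contains a hyperplane $\Pi\simeq\PP^4$. Put
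$\sG=\sF|_\Pi$ and $e(\Pi)=\chi(\sG)$. From \eqref{periodic} we get
exact sequences:
\begin{gather}
 0\to\sG(-2)\to 3r\sO_\Pi(-1)\xrightarrow{A}3r\sO_\Pi\to\sG(1)\to 0,
 \label{fourterm}\\
 \cdots\to 3r\sO_\Pi(-5)\to 3r\sO_\Pi(-4)\to 3r\sO_\Pi(-2)\to
 3r\sO_\Pi(-1)\to\sG\to 0.\label{left}
\end{gather}
In $K(\Pi)\otimes\QQ$ put $\omega=[\sO(1)]+[\sO(-1)]-2$. Then $\omega^2$
is the class of a point, and it spans the annihilator of $1-[\sO(-1)]$.
By \eqref{fourterm}, this annihilator contains $(3+\omega)[\sG]-3r$.
Hence $[\sG]=r-\frac r3\omega+e\omega^2$ for some $e\in\QQ$, and we
obtain:
\begin{equation}\label{euler}
 \chi(\sG)=e,\qquad\chi(\sG(-1))=e-\tfrac r3,\qquad\chi(\sG(-2))=e.
\end{equation}
In particular $e=e(\Pi)$.

\begin{lem}\label{sum}
If $f=l_1l_2l_3$ is a product of linear forms and $\Pi_i=V(l_i)$, then:
\[
 e(\Pi_1)+e(\Pi_2)+e(\Pi_3)=r/3.
\]
Hence $3$ divides $r$, and $9$ divides $r$ if $f$ is a cube.
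\end{lem}

\begin{proof}
As $\sF$ is locally free, the filtration
$\sF\supset l_1\sF(-1)\supset l_1l_2\sF(-2)$ has quotients
$\sF|_{\Pi_1}$, $\sF|_{\Pi_2}(-1)$ and $\sF|_{\Pi_3}(-2)$. Now use
$\chi(\sF)=0$ and \eqref{euler}.
\end{proof}

\begin{rem}\label{fivefolds}
For $n\ge 5$ and $q$ a general quadratic form, the integral cubic
$n$-fold $V(x_0q+x_1^3)$ has a triple hyperplane of $\PP^5$ as a linear
section. So it has no Ulrich bundle of rank $6$.
\end{rem}

From now on we take $r=6$.

\begin{lem}\label{instanton}
We have $e(\Pi)\in\{0,1,2\}$. If $e(\Pi)=0$, then $\rH^2_*(\sG)=0$, and
$\rH^1_*(\sG)=\rH^1(\sG(-1))$ has dimension $2$.
\end{lem}

\begin{proof}
Put $e=e(\Pi)$. The resolution \eqref{left} stays exact on any plane
$\Sigma\subset\Pi$ and shows that
$\rH^1(\sG|_\Sigma)=\rH^2(\sG|_\Sigma)=0$. So the spaces
$\rH^0(\sG|_\Sigma)$ form a vector bundle $\sV$ on the Grassmannian
$\GG(2,5)$ of planes in $\Pi$. Let $\sS$ be the rank $2$ bundle of
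linear equations of these planes. The incidence correspondence sends the
classes $1$, $\omega$, $\omega^2$ to $1$, $3-[\sS]$ and
$1-[\sS]+[\det\sS]$. Therefore:
\[
 [\sV]=(2-e)[\sS]+e+e[\det\sS],
\]
and $\sV$ has rank $4$. With $a=c_1(\sS^\vee)$ and $b=c_2(\sS^\vee)$ we
find:
\[
 c(\sV^\vee)=(1+a+b)^{2-e}(1+a)^e
 =\sum_{j\ge 0}\binom{2-e}{j}b^j(1+a)^{2-j}.
\]
So $c_4(\sV)=\binom{2-e}{2}b^2$ and $c_6(\sV)=\binom{2-e}{3}b^3$. Since
$b^3=1$ and $c_6(\sV)=0$, we get $e\in\{0,1,2\}$.

Assume $e=0$, so that $b\cdot c_4(\sV)=1$. The class $b$ is represented
by the planes through any given point. A non-zero section of $\sG$ would
give a section of $\sV$ with no zeros on the planes through a general
point, which is impossible. Hence $\rH^0(\sG)=0$. All of this also
applies to $\sG^\vee$, which comes from the Ulrich bundle $\sE^\vee(2)$
and has the same class as $\sG$.

By \eqref{fourterm}, $\rH^2(\sG(j))$ is a quotient of $\rH^0(\sG(j+3))$,
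so it vanishes for $j\le -3$. The same fact for $\sG^\vee$ and Serre
duality give the vanishing for $j\ge -2$. By \eqref{left}, we have
$\rH^1(\sG(j))=0$ for $j\ge 1$, and $\rH^3(\sG(j))=\rH^4(\sG(j))=0$ for
$j\ge -2$. By duality again, $\rH^1(\sG(j))=0$ for $j\le -3$. Finally,
for $j=-2,-1,0$ we have $\rh^1(\sG(j))=-\chi(\sG(j))$, which equals
$0,2,0$ by \eqref{euler}.
\end{proof}

We restate this in terms of the matrix factorization $(A,B)$. For the
rest of this section the variables of $S$ are given degree $2$. Let $P$
be the free $S$-module with $18$ generators of degree $0$, forming the
source of $A$, and $18$ generators of degree $1$, forming its target.
Then $A$ and $B$ define an endomorphism $D$ of $P$ of degree $3$, with
$D^2=f$. All the complexes below are graded vector spaces with a
differential of degree $3$.

\begin{lem}\label{homology}
Let $l$ be an equation of $\Pi$. The homology of the complex $P/lP$ is
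finite-dimensional. If $e(\Pi)=0$, it has dimension $2$ and lies in a
single degree.
\end{lem}

\begin{proof}
Let $\sJ$ be the image of $A$ in \eqref{fourterm}. Up to twist, the
kernels of $B$ and $A$ over $S/l$ are $\rH^0_*(\sJ)$ and $\rH^0_*(\sG)$.
Their quotients by the images of $A$ and $B$ are $\rH^1_*(\sG)$ and
$\rH^1_*(\sJ)\simeq\rH^2_*(\sG)$. These are finite-dimensional because
$\sG$ is locally free, and the last claim follows from Lemma
\ref{instanton}.
\end{proof}

\subsection{A Koszul dual complex}

Now let $S=\kk[x,y,z_1,\ldots,z_4]$ and $f=x^2y$. Let $C$ be the graded
algebra generated by elements $\tau,\theta_1,\ldots,\theta_4$ of degree
$1$, where distinct generators anticommute and $\theta_i^2=0$. The
element $\tau^2$ is central, and we make $C$ into a $\kk[y]$-algebra by
setting $y=-\tau^2$. We shall use two quotients of $C$, namely the
exterior algebra $\Lambda=C/(\tau^2)$ on five generators and the
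polynomial ring $\kk[\tau]=C/(\theta_1,\ldots,\theta_4)$. Tensor
products follow the Koszul sign rule.

The next lemma is a form of the Koszul duality between matrix
factorizations and modules over Clifford algebras, cf.\
\cite{BEH87,Dyc11}. We prove the version that we need.

\begin{lem}\label{koszul}
Let $M$ be the homology of $P/yP$. There is an element
$\Phi\in C_{>0}\otimes\End(M)$ of degree $3$, with $\Phi^2=0$, such
that:
\begin{enumerate}[label=\alph*)]
\item the homology of $(\Lambda\otimes M,\Phi)$ is concentrated in two
degrees;
\item the homology of $(\kk[\tau]\otimes M,\Phi)$ is that of $P/xP$, up
to a shift of degree.
\end{enumerate}
\end{lem}

\begin{proof}
Put $P_0=P/yP$. Identify $P$ with $\kk[y]\otimes P_0$ and write
$D=D_0+yD_1+y^2D_2$. On $C\otimes_{\kk[y]}P=C\otimes P_0$, consider the
operator:
\[
 \partial=D+\tau x+\theta_1z_1+\cdots+\theta_4z_4.
\]
We have $\partial^2=f+\tau^2x^2=0$, and $\partial=D_0+\delta$ with
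$\delta\in C_{>0}\otimes\End_\kk(P_0)$. Choose a homogeneous contraction
$(i,p,h)$ of $(P_0,D_0)$ onto $M$ and tensor it with $C$. The operator
$\delta h$ preserves the total degree and strictly raises the degree in
$C$. It is locally nilpotent, since $P_0$ lives in non-negative degrees.
By \S\ref{subsection:hpl} we obtain $\Phi$ and a homotopy equivalence
between $(C\otimes M,\Phi)$ and $(C\otimes P_0,\partial)$. All the maps
involved act on the factor $C$ by left multiplication, so the
equivalence descends to the quotients $\Lambda$ and $\kk[\tau]$.

On $\Lambda\otimes P_0$, the operator $\partial$ is the sum of $D_0$ and
of the Koszul differential of the regular sequence $x,z_1,\ldots,z_4$.
Taking the coefficient of $\tau\theta_1\cdots\theta_4$ modulo this
sequence gives a surjective chain map onto $P\otimes_S\kk$. Its kernel
is the total complex of a bounded exact sequence of complexes, so it is
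acyclic. Since $P\otimes_S\kk$ lives in two degrees, this proves a).

On $\kk[\tau]\otimes P_0=P\oplus\tau P$ we have:
\[
 \partial(m+\tau m')=(Dm-xym')+\tau(xm-Dm').
\]
The map $m+\tau m'\mapsto m'\bmod x$ is, up to sign, a chain map onto
$P/xP$. Its kernel is $P\oplus\partial P$, which is acyclic. This proves
b).
\end{proof}

\subsection{The cubic $x^2y$}

\begin{thm}\label{double}
There is no Ulrich bundle of rank $6$ on $V(x^2y)\subset\PP^5$.
\end{thm}

\begin{proof}
Suppose there is one, and put $e=e(V(x))$ and $e'=e(V(y))$. By Lemma
\ref{sum} we have $2e+e'=2$. By Lemma \ref{instanton}, $(e,e')$ is then
$(1,0)$ or $(0,2)$. In each case we show that $\Lambda\otimes M$ has
homology in three different degrees, contradicting Lemma \ref{koszul}.

\setcounter{step}{0}
\begin{step}
Exclude the case $e'=0$.
\end{step}

By Lemma \ref{homology}, $M$ has dimension $2$ and lies in one degree,
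which we shift to $0$. So we can write:
\[
 \Phi=\tau^3v_0+\tau^2v_1+\tau v_2+v_3,
\]
where $v_j$ is a $2\times 2$ matrix of exterior $j$-forms in
$\theta_1,\ldots,\theta_4$. The complex $(\kk[\tau]\otimes M,\tau^3v_0)$
has finite-dimensional homology by Lemmas \ref{homology} and
\ref{koszul}, hence $v_0\ne 0$. The coefficients of
$\tau^6,\tau^5,\tau^4,\tau^3$ in $\Phi^2=0$ give:
\begin{gather*}
 v_0^2=0,\qquad v_0v_1=v_1v_0,\qquad v_0v_2+v_2v_0+v_1^2=0,\\
 v_0v_3-v_3v_0=v_1v_2-v_2v_1.
\end{gather*}
By the first equation, we may choose a basis $m_1,m_2$ of $M$ with
$v_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. By the
second one, $v_1=\alpha\cdot\mathrm{id}+\beta v_0$ for some $1$-forms
$\alpha,\beta$, so $v_1^2=0$. The third equation now forces $v_2$ to be
upper triangular. Then $v_1v_2-v_2v_1$ has zero diagonal, and the last
equation forces $v_3$ to be upper triangular too.

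It follows that $\Phi$ acts on $\Lambda\otimes m_1$ as multiplication by
an element $\varphi\in\Lambda^3$. The pairing
$(\xi,\xi')\mapsto\varphi\xi\xi'\in\Lambda^5$ is alternating on the
$5$-dimensional space $\Lambda^1$, hence degenerate. So $\varphi\xi=0$
for some $0\ne\xi\in\Lambda^1$, and $\xi\otimes m_1$ is a non-zero
homology class of degree $1$. The dimensions of $\Lambda\otimes M$ in
degrees $0,\ldots,5$ are:
\[
 2,\ 10,\ 20,\ 20,\ 10,\ 2.
\]
Since $\Phi$ has degree $3$, there is also homology in degrees $2$ and
$3$.

\begin{step}
Exclude the case $e=0$.
\end{step}

By Lemmas \ref{homology} and \ref{koszul}, the homology of
$\kk[\tau]\otimes M$ has dimension $2$ and lies in one degree. This is a
complex of finitely generated free graded right $\kk[\tau]$-modules,
whose differential is divisible by $\tau$. By the graded Smith normal
form, it is a direct sum of complexes with two generators $m,m'$ and
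differential $m\mapsto\tau^jm'$, where $j\ge 1$. The homology of such a
summand occupies $j$ degrees. So there are two summands, both with $j=1$
and placed in the same degrees. After a shift we get $M=M_0\oplus M_2$,
where $M_i$ has degree $i$ and dimension $2$.

The component of $\Phi$ from $\Lambda\otimes M_0$ to
$\Lambda\otimes M_2$ is a $2\times 2$ matrix with entries in
$\Lambda^1$. Choose a $4$-dimensional subspace $W\subset\Lambda^1$
containing these entries. Then $\Phi$ restricts to a map:
\[
 \textstyle\bigwedge^2W\otimes M_0\longrightarrow
 (\bigwedge^3W\otimes M_2)\oplus(\Lambda^5\otimes M_0),
\]
from a space of dimension $12$ to one of dimension $10$. As
$\Lambda\otimes M$ vanishes in negative degrees, the kernel gives
non-zero homology in degree $2$. The dimensions of $\Lambda\otimes M$ in
degrees $0,\ldots,7$ are:
\[
 2,\ 10,\ 22,\ 30,\ 30,\ 22,\ 10,\ 2.
\]
Since $30>10+2$, there is also homology in degrees $3$ and $4$.
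\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} and of its corollary]
The existence statements of the theorem were proved in Section
\ref{section:existence}. A non-reduced cubic fourfold has equation $x^3$
or $x^2y$ in suitable coordinates, so it has no Ulrich bundle of rank
$6$ by Lemma \ref{sum} and Theorem \ref{double}. Then it has none of
rank $3$ either, since two copies of such a bundle would have rank $6$.
By Lemma \ref{sum} all its Ulrich bundles have rank at least $9$. The
corollary now follows from Proposition \ref{nine}, taking direct sums of
bundles of ranks $6$ and $9$ in the reduced case.
\end{proof}

\section{Cubics of higher dimension}\label{section:higher}

In this section $\kk=\CC$ and variables have degree $1$ again. Let $\sE$
be an Ulrich bundle of rank $r$ on a smooth cubic $n$-fold $X$, with
$n\ge 5$. Put $\sF=\sE(-1)$ and let $H$ be the hyperplane class.
Applying Grothendieck--Riemann--Roch to the linear resolution of $\sE$,
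as in \cite[Lemma 4.1]{LRT26}, one finds that
\begin{equation}\label{character}
 \ch(\sF)=r\,g(H),\qquad
 g(H)=\frac{3}{e^H+1+e^{-H}}
 =1-\frac{H^2}{3}+\frac{H^4}{12}-\frac{7H^6}{360}+\cdots,
\end{equation}
up to adding a primitive class of $\rH^n(X,\QQ)$. So $c_1(\sF)=0$ and
$c_2(\sF)=\frac r3H^2$. By the Lefschetz theorem $3$ divides $r$. For
$r=3$ we would get $c_4(\sF)=-H^4\ne 0$. Hence, as in \cite{KS20}:
\begin{equation}\label{ranks}
 r\in\{6,9,12,\ldots\}.
\end{equation}

\subsection{An obstruction on the variety of lines}

\begin{prop}\label{obstruction}
If $n=6$ and $r=6$, then $\delta=c_3(\sF)$ is primitive and
$\delta^2=-56$.
\end{prop}

\begin{proof}
By \eqref{character}, $\delta$ is primitive and
$\ch(\sF)=6g(H)+\frac12\delta$. Let $Z\subset\GG(2,8)$ be the variety of
lines of $X$, which is smooth of dimension $8$. Let $\sL$ be the
universal line, with projections $\pi:\sL\to Z$ and $\rho:\sL\to X$.
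Since $\sF(1)$ is globally generated and $c_1(\sF)=0$, on each line
$\sF$ has $\rh^1=0$ and $\rh^0=6$. Thus $\sV=\pi_*\rho^*\sF$ is a vector
bundle of rank $6$, with:
\[
 \ch(\sV)=\pi_*\bigl(\rho^*\ch(\sF)\cdot\td(T_\pi)\bigr).
\]
We are going to spell out the equation $c_7(\sV^\vee)=0$.

Let $\sS$ be the tautological subbundle, let $\alpha,\beta$ be the Chern
roots of $\sS^\vee$, and put $a=\alpha+\beta$, $b=\alpha\beta$. The
class of $Z$ is $c_4(\Sym^3\sS^\vee)=9b(2a^2+b)$. On $\GG(2,8)$ the
numbers $a^{12-2j}b^j$, for $j=1,\ldots,6$, are $42,14,5,2,1,1$. So on
$Z$ we have:
\begin{equation}\label{numbers}
 a^8=882,\quad a^6b=297,\quad a^4b^2=108,\quad a^2b^3=45.
\end{equation}

\setcounter{step}{0}
\begin{step}
Compute the contribution of $6g(H)$.
\end{step}

For any power series $\phi$ we have:
\[
 \pi_*\bigl(\phi(H)\td(T_\pi)\bigr)
 =\frac{e^\alpha\phi(\alpha)-e^\beta\phi(\beta)}{e^\alpha-e^\beta}.
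\]
Indeed, for $\phi(H)=e^{jH}$ with $j\ge 0$ both sides are
$\ch(\Sym^j\sS^\vee)$, and the general case follows by linearity. For
$\phi=6g$ this gives the class:
\[
 \xi=2\,g(\alpha)g(\beta)\,(1+e^{-\alpha}+e^{-\beta}).
\]
Put $s_j=-j!\,\xi_j$, where $\xi_j$ is the part of degree $j$. By
Newton's identities, the Chern classes $\gamma_j$ of the dual of a class
with Chern character $\xi$ satisfy $\gamma_0=1$ and
$j\gamma_j=\sum_{i=1}^js_i\gamma_{j-i}$. Expanding $\xi$ we find:
\begin{align*}
 s_1&=2a,\qquad s_2=2a^2-4b,\qquad s_3=-2a^3+2ab,\\
 s_4&=-6a^4+24a^2b-12b^2,\\
 s_5&=\tfrac13(26a^5-70a^3b-10ab^2),\\
 s_6&=42(a^6-6a^4b+9a^2b^2-2b^3),\\
 s_7&=-82a^7+378a^5b-\tfrac{868}{3}a^3b^2-182ab^3,
\end{align*}
and then:
\begin{align*}
 \gamma_1&=2a,\qquad\gamma_2=3a^2-2b,\qquad
 \gamma_3=\tfrac13(8a^3-10ab),\\
 \gamma_4&=\tfrac13(a^4+4a^2b-3b^2),\\
 \gamma_5&=\tfrac13(-2a^5+12a^3b-12ab^2),\\
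 \gamma_6&=\tfrac19(53a^6-290a^4b+398a^2b^2-84b^3),\\
 \gamma_7&=\tfrac19(28a^7-238a^5b+592a^3b^2-396ab^3).
\end{align*}
By \eqref{numbers} we obtain:
\[
 a\gamma_7=\tfrac19(24696-70686+63936-17820)=14.
\]
This already shows that $\delta\ne 0$.

\begin{step}
Compute the contribution of $\delta$.
\end{step}

Put $\psi=\pi_*\rho^*\delta\in\rH^4(Z,\QQ)$. On $\sL$ we have
$H^2=aH-b$. From $H\delta=0$ we deduce that $\rho^*\delta=(H-a)\psi$ and
$b\psi=0$. It follows that:
\[
 \pi_*\rho^*(\delta^2)=-a\psi^2,\qquad
 0=\pi_*\rho^*(\delta^3)=a^2\psi^3.
\]
The lines through a general point of $X$ form a threefold of degree $6$,
so $a^4\psi^2=-6\delta^2$. Next, in the $\PP^6$-bundle over $X$ of
pointed lines of $\PP^7$, the class of $\sL$ is the top Chern class of
the kernel of $\Sym^3\sS^\vee\to\sO(3H)$. This is a polynomial in $a$
and $H$. Hence $\rho_*\pi^*(a^6)$ is a multiple of $H^3$, and
$a^6\psi=0$.

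Since $c_1(T_\pi)=2H-a$ and $H\delta=0$, we have
$\ch(\sV)=\xi+\frac12\psi\cdot a/(e^a-1)$. Using
$\log c(\sV^\vee)=-\sum_{j\ge1}(j-1)!\ch_j(\sV)$, we get:
\[
 c(\sV^\vee)=\Bigl(\sum_j\gamma_j\Bigr)\exp(-\tfrac12\psi\mu),\qquad
 \mu=1-a+\tfrac12a^2+O(a^4),
\]
where $\mu$ is a power series in $a$. By the relations above, the terms
in $\psi$ and $\psi^3$ do not contribute to $a\,c_7(\sV^\vee)$, and in
the term in $\psi^2$ we may set $b=0$. The coefficient of $a^3$ in
\[
 \mu^2\sum_j\gamma_j|_{b=0}
 =(1-2a+2a^2-a^3+\cdots)(1+2a+3a^2+\tfrac83a^3+\cdots)
\]
is $-\frac13$. Therefore:
\[
 0=a\,c_7(\sV^\vee)=14-\tfrac1{24}a^4\psi^2=14+\tfrac14\delta^2.
 \qedhere
\]
\end{proof}

\subsection{General fivefolds and special sixfolds}

\begin{prop}\label{five}
A general cubic fivefold carries an Ulrich bundle of rank $6$.
\end{prop}

\begin{proof}
Let $S=\CC[x_1,\ldots,x_4,y_1,y_2,y_3]$. Put $p=t^3+\sum x_i^3$ and
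$d=t^3-\sum y_j^3$, so that $p-d\in S$.

The cubic surface $V(d)$ is smooth, so $d=\det L$ for a matrix $L$ of
linear forms in $t,y$, see \cite{Bea00}, and the $2\times 2$ minors of
$L$ have no common zero in $\PP^3$. By the resolution of \cite{GN72},
the quotient of $\CC[t,y]$ by these minors is Gorenstein with Hilbert
function $(1,4,1)$. Its socle therefore lies in the ideal $(t)$. In
other words, modulo $t$ the minors span all quadratic forms in $y$.

On the smooth cubic threefold $V(p)$, two general lines are disjoint and
of the first type \cite{CG72}. The latter means that the partial
derivatives of $p$ restrict to a spanning set of the quadratic forms on
the line. Let $u$ and $v$ be triples of linear equations of two such
lines. The nine products $u_iv_j$ generate the ideal of their union in
degrees at least $2$, so $p=u^\rt Gv$ for a matrix $G$ of linear forms
in $t,x$. The entries of $Gv$ vanish on the second line. On the first
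line they span the same space as the partial derivatives of $p$. The
symmetric statement holds for $u^\rt G$. Hence the entries of $uv^\rt$,
$Gv$ and $u^\rt G$ span all quadratic forms in $t,x$. Together with the
minors of $L$, they generate all cubics of $S[t]$.

Now let the entries of $G,u,v,L$ vary among all linear forms of $S[t]$,
and consider the map:
\[
 (\varepsilon,G,u,v,L)\longmapsto
 (\varepsilon,\ u^\rt Gv+\varepsilon\det G-\det L)\in\CC\times S[t]_3.
\]
We have just shown that it is smooth at the given point with
$\varepsilon=0$. So the image of the locus where $L_1$ is invertible
contains a non-empty open subset of $\CC\times S_3$. For
$\varepsilon=\eta^3\ne 0$ we have
$u^\rt Gv+\varepsilon\det G=\Pf N(\eta G,\eta^{-1}u,v)$. Thus
Proposition \ref{construction} provides a linear matrix factorization of
size $18$ of a general $f\in S_3$.
\end{proof}

\begin{prop}\label{six}
There are smooth cubic sixfolds carrying an Ulrich bundle of rank $6$.
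\end{prop}

\begin{proof}
Fix an alternating $6\times 6$ matrix $J$ with $\Pf J=1$. Let $V$ be the
space of all $(\nu,\lambda)$, where $\nu$ and $\lambda$ are traceless
matrices of sizes $6$ and $3$ and $J\nu$ is alternating. It has
dimension $14+8=22$. We can write:
\begin{equation}\label{universal}
 \Pf(J(t-\nu))-\det(t-\lambda)=tq+F,
\end{equation}
where $F$ is a cubic form on $V$ and
$q=\frac12\tr(\lambda^2)-\frac14\tr(\nu^2)$ is a non-degenerate
quadratic form. Let $Q=V(q)\subset\PP^{21}$ and $Y=Q\cap V(F)$.

At a singular point of $Y$, there is a value of $t$ for which the
derivative of \eqref{universal} along $V$ vanishes. This says that the
Pfaffian adjugate of $t-\nu$ and the adjugate of $t-\lambda$ are scalar.
So $\nu=0$ or $t-\nu$ has rank at most $2$, and $\lambda=0$ or
$t-\lambda$ has rank at most $1$. The two rank conditions define cones
of dimensions $9$ and $5$, and the traces satisfy
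$\tr(t-\nu)=2\tr(t-\lambda)$. Hence the singular locus of $Y$ has
projective dimension at most $12$.

The quadric $Q$ is homogeneous of dimension $20$ and contains linear
spaces of dimension $7$. By Kleiman's transversality theorem
\cite{Kle74}, a general translate of such a space misses the singular
locus of $Y$ and cuts $Y$ along a smooth cubic sixfold. On this $\PP^7$
the form \eqref{universal} does not involve $t$, so Proposition
\ref{construction} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Item i) is Proposition \ref{five}. For ii), in view of Propositions
\ref{obstruction} and \ref{six}, it remains to treat a general sixfold.
By the Noether--Lefschetz theorem, a very general cubic sixfold has no
non-zero primitive rational Hodge class in $\rH^6$, since
$\rh^{4,2}\ne 0$. So it has no Ulrich bundle of rank $6$. The cubic
forms having a linear matrix factorization of size $18$ make up a
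constructible set, which is therefore not dense.

If $n\ge 7$, then $c_3(\sF)=0$ in $\rH^6(X,\QQ)$ by \eqref{character}.
The restriction of an Ulrich bundle of rank $6$ to a smooth linear
section of dimension $6$ would contradict Proposition \ref{obstruction}.
This proves iii).

The values of the Ulrich complexity follow from \eqref{ranks} and from
the existence of Ulrich bundles of rank $9$ on general cubics of
dimension at most $7$, see \cite{Man19} or \cite[Theorem 3.1]{KS20}.
\end{proof}

\end{document}
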